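\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\Lieg}{\mathfrak{g}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\title{A short proof of the local-global principle for Galois sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Porowski proved that the \'etale homotopy exact sequence of a smooth curve or a semiabelian variety over a number field has the finite covering property. In particular, a section is determined up to conjugacy by its local conjugacy classes on a set of valuations of density one. We give a short proof of this theorem. It reduces curves to the abelian case in a single step, without solvable quotients, and it settles the abelian case using eigenvalues of Frobenius in place of the theorems of Bogomolov and Serre on homotheties.
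\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

Let $K$ be a number field with absolute Galois group $G_K=\Gal(\overline{K}/K)$ and let $X$ be a geometrically connected $K$-variety. The \'etale fundamental groups $\Delta_X$ of $X_{\overline{K}}$ and $\Pi_X$ of $X$ fit into the homotopy exact sequence
\begin{equation}\label{s1:seq:etale}
1\to \Delta_X\to \Pi_X\to G_K\to 1
\end{equation}
of \cite[Exp.~IX, Thm.~6.1]{sga1}. Its continuous sections, taken up to conjugation by $\Delta_X$, are the subject of Grothendieck's section conjecture, for which we refer to \cite{stix}.

This paper concerns the extent to which a section is determined by local data. Let $\V(K)$ be the set of nonarchimedean valuations of $K$ and choose a decomposition group $G_v\subset G_K$ for each $v\in\V(K)$. Two sections are \textit{conjugate at} $v$ if their restrictions to $G_v$ are $\Delta_X$-conjugate. The following local-global principle is due to Porowski.

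\begin{theorem}[{\cite[Thm.~1.1]{porowski}}]\label{s1:thm:conjugacy}
Let $X$ be a smooth curve or a semiabelian variety. If two sections of sequence~\eqref{s1:seq:etale} are conjugate at all valuations in a set of density one, then they are conjugate.
\end{theorem}

For abelian $\Delta_X$ this goes back to Serre \cite{serre1,serre2}, and Sa\"idi \cite{saidi} studied the analogous question for pro-solvable fundamental groups of affine curves. Theorem~\ref{s1:thm:conjugacy} is used in \cite{bkl} to identify the locally geometric sections of a hyperbolic curve with its finite descent locus. For such sections the assumption on the set of valuations has since been weakened, see \cite{porowski2}.

Theorem~\ref{s1:thm:conjugacy} is the case $n=1$ of the main result of \cite{porowski}, which is called there the \textit{finite covering property} of sequence~\eqref{s1:seq:etale}.

\begin{theorem}[{\cite[Thm.~1.2]{porowski}}]\label{s1:thm:covering}
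Let $X$ be a smooth curve or a semiabelian variety, let $s,s_1,\ldots,s_n$ be sections of sequence~\eqref{s1:seq:etale} and let $\Omega\subset\V(K)$ have density one. Suppose that at every $v\in\Omega$ the section $s$ is conjugate to at least one of $s_1,\ldots,s_n$. Then $s$ is conjugate to one of $s_1,\ldots,s_n$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{s1:thm:covering}. The original proof, which is the only one we know of, has three stages. The first treats $\Delta_X^{ab}$ by the density estimates of Stoll \cite[\S3]{stoll}. It depends on Bogomolov's theorem on homotheties in the Galois image of an abelian variety, and on Serre's theorems on uniformity and independence in $\ell$. The second stage is an induction along the derived series, which gives the result for the maximal pro-solvable quotient. The third applies the pro-solvable case to open subgroups of $\Delta_X$.

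The proof below is organized as follows. In Section~\ref{s:abelian} we treat the abelian case. Given finitely many nontorsion $\ell$-adic cohomology classes with pure coefficients, we find one element of $G_K$ which acts on each of the corresponding torsors as a nonzero translation, and we apply Chebotarev's theorem to it. Only finitely many primes $\ell$ occur, so no uniformity in $\ell$ and no density estimate is needed. In Section~\ref{s:torsors} we restate conjugacy of sections as the existence of a fixed point on a $\Delta_X$-torsor. The main observation is that modulo the commutator subgroup $[N,N]$ of an open subgroup $N\subset\Delta_X$ normal in $\Pi_X$, a point fixed by an open subgroup of $G_K$ is fixed by all of $G_K$. The abelian case for $N^{ab}$ produces such a point, and the theorem follows by compactness in Section~\ref{s:global}. Thus the solvable stage disappears. Apart from standard facts on fundamental groups, we use only Chebotarev's theorem, Weil's theorem on eigenvalues of Frobenius, and the fact that closed subgroups of $\GL_d(\Q_\ell)$ are Lie groups.

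Several ideas are borrowed. The comparison of Frobenius eigenvalues on a Lie algebra in Lemma~\ref{s2:lem:translation} comes from Serre \cite{serre2}, and combining translations with Chebotarev's theorem is familiar from Kummer theory, see for instance \cite{pink}. The first two steps in the proof of Theorem~\ref{s2:thm:abelian} adapt the proofs of \cite[Lem.~2.12, Thm.~2.9]{porowski}. The plan of splitting a torsor along an open subgroup, enlarging the base field and then descending is also Porowski's. Finally, Lemma~\ref{s3:lem:rigidity} is proved by the standard argument for the triviality of centralizers of sections, recalled in \cite[Lem.~3.2]{porowski}. Our point is that this argument already works in $\Delta_X/[N,N]$, whereas \cite[\S6]{porowski} descends in the quotient of $\Delta_X$ by the intersection of the whole derived series of $N$.

\section{The abelian case}\label{s:abelian}

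All actions and cocycles are continuous and commutator subgroups are closed. Density means Dirichlet density, and ``almost all'' means all but finitely many. We write $q_v$ for the cardinality of the residue field of $v\in\V(K)$.

\begin{definition}
A finite free $\Z_\ell$-module $T$ with an action of $G_K$ is \textit{pure} if there is an integer $w\ne0$ with the following property: for almost all $v$ the module $T$ is unramified at $v$, and the eigenvalues of a Frobenius element of $G_v$ are algebraic numbers all of whose complex absolute values equal $q_v^{w/2}$.

A profinite $G_K$-module $M=\prod_\ell M_\ell$ is \textit{mixed} if for every prime $\ell$ its pro-$\ell$ part fits into an exact sequence of $G_K$-modules
\begin{equation}\label{s2:seq:mixed}
0\to T'\to M_\ell\to T''\to 0
\end{equation}
with $T'$ and $T''$ pure (possibly zero).
\end{definition}

Note that $w=0$ is excluded. Hence a pure module $T$ satisfies $H^0(G_v,T\otimes\Q_\ell)=0$ for almost all $v$, and a mixed module $M$ satisfies $H^0(G_K,M)=0$.

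\begin{lemma}\label{s2:lem:weights}
If $X$ is a smooth geometrically connected curve or a semiabelian variety over $K$, then $\Delta_X^{ab}$ is mixed.
\end{lemma}

\begin{proof}
There is an exact sequence of $G_K$-modules
\[
0\to \Lambda\otimes\Zhat(1)\to\Delta_X^{ab}\to T(A)\to 0,
\]
where $T(A)$ is the Tate module of an abelian variety $A$ over $K$ and $\Lambda$ is a finite free $\Z$-module on which $G_K$ acts through a finite quotient. For a curve, $A$ is the Jacobian of the smooth compactification and $\Lambda$ is the free abelian group on the geometric cusps modulo their sum, see \cite[Rem.~1.3]{tamagawa}. For a semiabelian variety, $\Delta_X$ is the Tate module of $X$, so $A$ is the abelian quotient and $\Lambda$ is the cocharacter group of the toric part. The module $\Lambda\otimes\Z_\ell(1)$ is clearly pure with $w=2$. The module $T_\ell(A)$ is pure with $w=1$ by Weil's theorem \cite[\S21]{mumford}, applied to the good reductions of $A$.
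\end{proof}

A cocycle $c$ with values in a $G_K$-module defines an \textit{affine action} $x\mapsto gx+c(g)$ on this module. A closed subgroup has a fixed point for this action if and only if the restriction of $c$ to it is a coboundary.

\begin{lemma}\label{s2:lem:translation}
For $1\le i\le n$ let $T_i$ be a pure $\Z_{\ell_i}$-module, put $V_i=T_i\otimes\Q_{\ell_i}$ and let $c_i\colon G_K\to V_i$ be a cocycle which is not a coboundary. Then there exists $g\in G_K$ such that, for every $i$, the element $g$ acts trivially on $V_i$ and $c_i(g)\ne0$.
\end{lemma}

\begin{proof}
Write the affine actions as representations
\[
\rho_i\colon G_K\to\GL(V_i\oplus\Q_{\ell_i}),\qquad
\rho_i(g)=\begin{pmatrix} g|_{V_i}&c_i(g)\\0&1\end{pmatrix}.
\]
We look for $g$ such that every $\rho_i(g)$ is a nonzero translation. This condition is unaffected by adding coboundaries to the $c_i$.

Assume first that all $\ell_i$ are equal to one prime $\ell$. Let $\varphi\in G_K$ be a Frobenius element at a valuation where the purity condition holds for all $T_i$. As $\varphi-1$ is invertible on $V_i$, we may assume that $c_i(\varphi)=0$ for all $i$. The image $\Gamma$ of $\rho=(\rho_i)_i$ is compact, hence an $\ell$-adic Lie group \cite[Part~II, Ch.~V, \S9]{serre_lie}. Thus the matrix exponential identifies a neighbourhood of $0$ in its Lie algebra $\Lieg$ with a neighbourhood of $1$ in $\Gamma$. In terms of the two upper blocks of the matrices we have
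\[
\Lieg\subset E\oplus V,\qquad\text{where}\quad E=\bigoplus_i\End(V_i),\quad V=\bigoplus_iV_i.
\]
Conjugation by $\rho(\varphi)$ preserves $\Lieg$ and is given by $(e,u)\mapsto(\varphi e\varphi^{-1},\varphi u)$. By purity its eigenvalues on $E$ have complex absolute value $1$, while none of its eigenvalues on $V$ does. The two characteristic polynomials are therefore coprime, and
\[
\Lieg=(\Lieg\cap E)\oplus(\Lieg\cap V).
\]

We claim that each projection $\Lieg\cap V\to V_i$ is nonzero. Otherwise all elements of $\Lieg$ have zero $V_i$-component, and exponentiating shows that $c_i$ vanishes on an open subgroup of $G_K$. The orbit of $0\in V_i$ under the affine action is then finite and its barycentre is a fixed point. This is impossible since $c_i$ is not a coboundary.

A $\Q_\ell$-vector space is not a finite union of proper subspaces, so some $u\in\Lieg\cap V$ has all its components nonzero. After scaling $u$, the translation $\exp(u)=1+u$ lies in $\Gamma$, and we take for $g$ any preimage of it.

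In general, for each prime $\ell$ among the $\ell_i$ we have found $g_\ell\in G_K$ such that $\rho_i(g_\ell)$ is a nonzero translation whenever $\ell_i=\ell$. The power $g_\ell^a$ has the same property for every nonzero $a$ in the factor $\Z_\ell$ of $\Zhat$. If $\ell_i\ne\ell$, the homomorphism $a\mapsto\rho_i(g_\ell^a)$ on $\Z_\ell$ has open kernel, because its target has an open pro-$\ell_i$ subgroup. Replacing $g_\ell$ by a suitable $g_\ell^a$, we may thus assume that $\rho_i(g_\ell)=1$ whenever $\ell_i\ne\ell$. The product of the elements $g_\ell$ is then as required.
\end{proof}

We can now prove the finite covering property for mixed modules.

\begin{theorem}\label{s2:thm:abelian}
Let $M$ be a mixed $G_K$-module, let $c_1,\ldots,c_n\in H^1(G_K,M)$ and let $\Omega\subset\V(K)$ have density one. Suppose that for every $v\in\Omega$ some $c_i$ restricts to zero on $G_v$. Then some $c_i$ is zero.
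\end{theorem}

\begin{proof}
Suppose that all $c_i$ are nonzero. In the first two steps we modify the list of classes, allowing each to have its own coefficient module, and we remove finitely many valuations from $\Omega$. The classes will stay nonzero, and for every $v\in\Omega$ one of them will still vanish on $G_v$.

\textit{Step 1.} Since $H^1(G_K,M)=\prod_\ell H^1(G_K,M_\ell)$, we may replace $c_i$ by a nonzero component in $H^1(G_K,M_\ell)$, for some $\ell=\ell_i$. Consider sequence~\eqref{s2:seq:mixed}. If the image of $c_i$ in $H^1(G_K,T'')$ is nonzero, replace $c_i$ by this image. Otherwise replace $c_i$ by a preimage in $H^1(G_K,T')$. This is allowed because for almost all $v$ we have $H^0(G_v,T'')=0$, so that $H^1(G_v,T')\to H^1(G_v,M_\ell)$ is injective. Now each $c_i$ has coefficients in a pure module $T_i$. We represent it by a cocycle, again denoted by $c_i$, and put $V_i=T_i\otimes\Q_{\ell_i}$.

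\textit{Step 2.} Suppose that $c_i$ is the coboundary of some $x\in V_i$; necessarily $x\notin T_i$. If the restriction of $c_i$ to $G_v$ is the coboundary of some $y\in T_i$, then $x-y$ is a nonzero element of $H^0(G_v,V_i)$. This happens for only finitely many $v$, so we may discard $c_i$. As $\Omega$ is infinite, the list does not become empty.

\textit{Step 3.} Lemma~\ref{s2:lem:translation} applies to the remaining cocycles and gives an element $g\in G_K$. Choose $m\ge1$ such that $c_i(g)\notin mT_i$ for all $i$, and let $G_K$ act on the finite set
\[
S=\bigsqcup_i T_i/mT_i
\]
by the affine actions. The element $g$ acts on each part as a nonzero translation, so it has no fixed point in $S$. By Chebotarev's theorem there is $v\in\Omega$ such that some element of $G_v$ acts on $S$ as a conjugate of $g$. Then $G_v$ has no fixed point in $S$, although one of the classes vanishes on $G_v$. This is a contradiction.
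\end{proof}

We will use this theorem in the language of torsors. Let $B$ be a profinite group with an action $b\mapsto{}^gb$ of $G_K$. By a \textit{$B$-torsor} over $K$ we mean a nonempty profinite set with a simply transitive right action of $B$ and a left action of $G_K$ such that $g\cdot(xb)=(g\cdot x)\,{}^gb$.

\begin{corollary}\label{s2:cor:fixed_point}
Let $M$ be a mixed $G_K$-module and let $Q$ be a finite disjoint union of $M$-torsors over $K$. If $G_v$ has a fixed point in $Q$ for all $v$ in a set of density one, then $G_K$ has a fixed point in $Q$.
\end{corollary}

\begin{proof}
Choosing a point $x$ in an $M$-torsor identifies the torsor with $M$, equipped with the affine action of the cocycle $c$ defined by $g\cdot x=x\,c(g)$. Apply Theorem~\ref{s2:thm:abelian} to the classes of these cocycles.
\end{proof}

\section{Path torsors}\label{s:torsors}

Fix sections $s,s_1,\ldots,s_n$ of sequence~\eqref{s1:seq:etale}. Write $\Delta=\Delta_X$ and let $G_K$ act on $\Delta$ by ${}^g\delta=s(g)\delta s(g)^{-1}$. The torsor of paths between $s$ and $s_i$ is the $\Delta$-torsor $P_i$ whose underlying set is $\Delta$, with $\Delta$ acting by right multiplication and $G_K$ acting by
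\[
g\cdot x=s_i(g)\,x\,s(g)^{-1}.
\]
An element $g$ fixes $x$ exactly when $s_i(g)=xs(g)x^{-1}$. Hence a subgroup of $G_K$ has a fixed point in $P_i$ if and only if the restrictions of $s$ and $s_i$ to this subgroup are conjugate.

For the rest of this section $X$ is a smooth curve.

\begin{lemma}\label{s3:lem:covers}
Let $L/K$ be a finite extension and let $U$ be a $G_L$-stable open subgroup of $\Delta$. Then $U^{ab}$ is a mixed $G_L$-module. In particular, $H^0(G_L,U^{ab})=0$.
\end{lemma}

\begin{proof}
The open subgroup $Us(G_L)$ of $\Pi_{X_L}$ surjects onto $G_L$ with kernel $U$. It therefore corresponds to a finite \'etale cover $Y\to X_L$, where $Y$ is a smooth geometrically connected curve over $L$ with $\Delta_Y=U$. Apply Lemma~\ref{s2:lem:weights} to $Y$.
\end{proof}

Let $\mathcal{N}$ be the set of open subgroups of $\Delta$ which are normal in $\Pi_X$. It is a basis of neighbourhoods of $1$ in $\Delta$. For $N\in\mathcal{N}$ the group $[N,N]$ is also normal in $\Pi_X$, so $G_K$ acts on both $P_i/N$ and $P_i/[N,N]$.

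\begin{lemma}\label{s3:lem:rigidity}
Let $N\in\mathcal{N}$. At most one point of $P_i/[N,N]$ has open stabilizer in $G_K$, and such a point is fixed by $G_K$.
\end{lemma}

\begin{proof}
Let $x\in P_i$ and $\delta\in\Delta$, and suppose that the images of $x$ and $x\delta$ in $P_i/[N,N]$ are both fixed by an open subgroup $G_L$. From $g\cdot(x\delta)=(g\cdot x)\,{}^g\delta$ we obtain
\[
{}^g\delta\in\delta[N,N]\qquad\text{for all }g\in G_L.
\]
Hence the open subgroup $U$ generated by $N$ and $\delta$ is $G_L$-stable. As $[N,N]\subset[U,U]$, the image of $\delta$ in $U^{ab}$ is $G_L$-invariant, so $\delta\in[U,U]$ by Lemma~\ref{s3:lem:covers}. On the other hand $U/N$ is cyclic, so $[U,U]\subset N$. It follows that $\delta\in N$, thus $U=N$ and $\delta\in[N,N]$. This proves the first assertion. The second follows from it, because $G_K$ permutes the points with open stabilizer.
\end{proof}

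\section{Global conjugacy}\label{s:global}

\begin{proof}[Proof of Theorem~\ref{s1:thm:covering}]
Put $P=P_1\sqcup\dots\sqcup P_n$. By assumption, for $v\in\Omega$ the group $G_v$ has a fixed point in $P$, and hence so does each of its conjugates. We have to show that $G_K$ has a fixed point in $P$. If $X$ is a semiabelian variety, then $\Delta$ is abelian and this follows from Lemma~\ref{s2:lem:weights} and Corollary~\ref{s2:cor:fixed_point}.

Let $X$ be a curve. Take $N\in\mathcal{N}$ and let $G_L$ be the kernel of the action of $G_K$ on the finite set $P/N$. The fibres of the map
\[
P/[N,N]\to P/N
\]
are finitely many $N^{ab}$-torsors over $L$, and $N^{ab}$ is a mixed $G_L$-module by Lemma~\ref{s3:lem:covers}. The valuations of $L$ lying over $\Omega$ form a set of density one. The decomposition group in $G_L$ of such a valuation is contained in a conjugate of $G_v$ for some $v\in\Omega$, so it has a fixed point in $P$, and therefore in $P/[N,N]$. By Corollary~\ref{s2:cor:fixed_point}, applied over $L$, some point of $P/[N,N]$ is fixed by $G_L$. By Lemma~\ref{s3:lem:rigidity} this point is fixed by $G_K$, and then so is its image in $P/N$.

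Thus the finite set $(P/N)^{G_K}$ is nonempty for every $N\in\mathcal{N}$. Consequently
\[
P^{G_K}=\varprojlim_{N\in\mathcal{N}}\,(P/N)^{G_K}
\]
is nonempty as well.
\end{proof}

\begin{remark}
The definition of a covering in \cite[\S3]{porowski} asks only for conjugacy on an open subgroup of $G_v$. Our proof gives this form of the theorem too. Indeed, let $M$ be mixed and fix $\ell$. For almost all $v$ no open subgroup of $G_v$ has nonzero invariants in $M_\ell$, so by inflation-restriction a class in $H^1(G_v,M_\ell)$ which vanishes on an open subgroup is zero. The proof of Theorem~\ref{s2:thm:abelian} begins by passing to finitely many primes $\ell$, hence it suffices to assume there that some $c_i$ vanishes on an open subgroup of $G_v$. The rest of the argument is unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bkl}
L.~A. Betts, T.~Kumpitsch and M.~L\"udtke,
\emph{Chabauty--Kim, finite descent, and the Section Conjecture for locally geometric sections},
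arXiv:2305.09462.

\bibitem{sga1}
A.~Grothendieck,
\emph{Rev\^etements \'etales et groupe fondamental (SGA~1)},
Lecture Notes in Math. 224, Springer, 1971.

\bibitem{mumford}
D.~Mumford,
\emph{Abelian varieties},
Oxford University Press, 1970.

\bibitem{pink}
R.~Pink,
\emph{On the order of the reduction of a point on an abelian variety},
Math. Ann. 330 (2004), 275--291.

\bibitem{porowski}
W.~Porowski,
\emph{Locally conjugate Galois sections},
arXiv:2312.08005.

\bibitem{porowski2}
W.~Porowski,
\emph{Families of curves separating points},
arXiv:2607.27746.

\bibitem{saidi}
M.~Sa\"idi,
\emph{A local-global principle for torsors under geometric prosolvable fundamental groups II},
arXiv:2109.14887.

\bibitem{serre1}
J.-P. Serre,
\emph{Sur les groupes de congruence des vari\'et\'es ab\'eliennes},
Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 3--20.

\bibitem{serre2}
J.-P. Serre,
\emph{Sur les groupes de congruence des vari\'et\'es ab\'eliennes II},
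Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971), 731--737.

\bibitem{serre_lie}
J.-P. Serre,
\emph{Lie algebras and Lie groups},
Lecture Notes in Math. 1500, Springer, 1992.

\bibitem{stix}
J.~Stix,
\emph{Rational points and arithmetic of fundamental groups},
Lecture Notes in Math. 2054, Springer, 2013.

\bibitem{stoll}
M.~Stoll,
\emph{Finite descent obstructions and rational points on curves},
Algebra Number Theory 1 (2007), 349--391.

\bibitem{tamagawa}
A.~Tamagawa,
\emph{The Grothendieck conjecture for affine curves},
Compositio Math. 109 (1997), 135--194.

\end{thebibliography}

\end{document}
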